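\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\itshape\ \ignorespaces}{\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\pCmin}{\mathsf{C}^{\oplus}_{\min}}
\newcommand{\Cmin}{\mathsf{C}_{\min}}
\newcommand{\Cert}{\mathsf{C}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PDT}{\mathsf{DT}^{\oplus}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\AI}{\mathsf{AI}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\gain}{\mathrm{gain}}
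\newcommand{\supp}{\mathrm{supp}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{An optimal composition theorem for parity kill number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parity kill number $\pCmin[f]$ is the least codimension of an affine subspace on which the Boolean function $f$ is constant. A composition $f\circ g$ can always be killed by choosing a certificate for $f$ and then forcing, one at a time, the copies of $g$ that the certificate mentions. We prove that this is optimal up to an absolute constant, for every $f$ and every $g$ that is not a parity. In particular,
\[
\pCmin[f\circ g]\ \ge\ \Omega\big(\Cmin[f]\cdot\pCmin[g]\big),
\]
where $\Cmin$ is minimum certificate complexity. The composition theorem of O'Donnell, Sun, Tan, Wright and Zhao gives no growth with $\pCmin[g]$, and its refinement by Iyer and Whitmeyer gives logarithmic growth.

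As a consequence, we determine the parity kill number of every power $f^{\circ k}$ up to a factor that depends on neither $f$ nor $k$. The proof rests on a new result about monochromatic sumsets over $\F_2$. We obtain it from a weighted form of algebraic immunity, with the weights supplied by a Nash equilibrium.
\end{abstract}

\section{Introduction}

A parity decision tree evaluates a function $f:\F_2^n\to\F_2$ by adaptively querying sums of input bits. The least depth of such a tree is denoted $\PDT[f]$. Much of the interest in this model comes from the Log-Rank Conjecture. For XOR functions, that conjecture is equivalent~\cite{HHL18} to the assertion that $\PDT[f]$ is polylogarithmic in the Fourier sparsity of $f$~\cite{MO09,ZS10}. This is still open; see~\cite{Zha26} for recent progress.

The inputs that reach a given leaf form an affine subspace on which $f$ is constant. Hence $\PDT[f]$ is at least the \emph{parity kill number}
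\[
\pCmin[f]:=\min\{\mathrm{codim}(H): H\text{ is an affine subspace on which $f$ is constant}\}.
\]
Allowing only subcubes gives the \emph{minimum certificate complexity} $\Cmin[f]\ge\pCmin[f]$. Tsang, Wong, Xie and Zhang~\cite{TWXZ13} showed that the conjecture above would follow from a polylogarithmic bound on $\pCmin[f]$ in terms of sparsity. (The stronger bound in terms of spectral norm is false~\cite{CMS20}.) In pseudorandomness, functions of large parity kill number are known as affine dispersers~\cite{BK12}.

This paper determines how the parity kill number behaves under composition.

\subsection{Composition and powering}

Let $f:\F_2^n\to\F_2$ and $g_i:\F_2^{m_i}\to\F_2$ for $i\in[n]$. We write $f(g_1,\dots,g_n)$ for the function $(y_1,\dots,y_n)\mapsto f(g_1(y_1),\dots,g_n(y_n))$, and call $y_i$ the $i$-th \emph{block}. If all the $g_i$ equal $g$ we write $f\circ g$. The powers of $f$ are $f^{\circ1}=f$ and $f^{\circ (k+1)}=f\circ f^{\circ k}$. Throughout, a \emph{parity} is any $\F_2$-affine function, constants included.

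For nonconstant $g$ and $b\in\F_2$, let $c_g(b)$ be the least codimension of an affine subspace on which $g$ is identically $b$. Thus $\pCmin[g]=\min\{c_g(0),c_g(1)\}$. A \emph{certificate} for $f$ is a partial assignment $\rho:J\to\F_2$, with $J\subseteq[n]$, that forces the value of $f$. Given one, we can kill $f(g_1,\dots,g_n)$ by spending $c_{g_i}(\rho(i))$ parities inside each block $i\in J$. O'Donnell, Sun, Tan, Wright and Zhao~\cite{OSTWZ14} call this the \emph{trivial certificate}. Its least possible size is
\[
\Triv[f;g_1,\dots,g_n]:=\min_{\rho\text{ a certificate for }f}\ \sum_{i\in J}c_{g_i}(\rho(i)).
\]
When all the $g_i$ equal $g$, this is at least $\Cmin[f]\cdot\pCmin[g]$.

Parities may also straddle several blocks, and the question is how much that can save. If $f$ and $g$ are both parities, a single constraint suffices. The main results of~\cite{OSTWZ14} limit the savings in other cases.

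\begin{theorem}[\cite{OSTWZ14}]\label{thm:old}
If $\pCmin[g]\ge2$, then $\pCmin[f\circ g]\ge\Cmin[f]+\pCmin[f]$. If $f$ is not a parity, then $\pCmin[f^{\circ k}]\ge\Omega(\Cmin[f]^{k-1})$.
\end{theorem}

These bounds charge a constant for each copy of the innermost function, however hard that function is. Iyer and Whitmeyer~\cite[Appendix~B]{IW23} gave a shorter proof with a slightly better bound, in which the charge is logarithmic in $\pCmin[g]$. To our knowledge that is the best bound known for general $g$. It is exponentially smaller than what the trivial certificate pays per copy. Our main result closes the gap.

\begin{theorem}\label{thm:main}
Let $f:\F_2^n\to\F_2$ be arbitrary, and suppose that none of $g_1,\dots,g_n$ is a parity. Then
\[
\frac1{1000}\,\Triv[f;g_1,\dots,g_n]\ \le\ \pCmin[f(g_1,\dots,g_n)]\ \le\ \Triv[f;g_1,\dots,g_n].
\]
In particular, $\pCmin[f\circ g]\ge\frac1{1000}\,\Cmin[f]\cdot\pCmin[g]$ whenever $g$ is not a parity.
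\end{theorem}

There is no condition relating $n$ to the sizes of the blocks. We have not optimized the constant, and Theorem~\ref{thm:old} remains numerically better when $\pCmin[g]$ is small. Some constant is needed: Remark~\ref{rem:two} shows that $1000$ cannot be replaced by any number below $2$.

For powers we get a matching pair of bounds. Put $t_1(b):=c_f(b)$ and
\begin{equation}\label{eq:rec}
t_{k+1}(b):=\min\Big\{\sum_{i\in J}t_k(\rho(i))\ :\ \rho:J\to\F_2\text{ forces $f$ to equal }b\Big\}.
\end{equation}

\begin{theorem}\label{thm:power}
Suppose $f$ is not a parity, and let $t_k:=\min\{t_k(0),t_k(1)\}$. Then $t_k/1000\le\pCmin[f^{\circ k}]\le t_k$ for all $k\ge1$. In particular,
\[
\pCmin[f^{\circ k}]\ \ge\ \frac1{1000}\,\Cmin[f]^{k-1}\cdot\pCmin[f].
\]
\end{theorem}

Both theorems come from a statement that does not mention the outer function. It therefore applies equally to partial functions and search problems.

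\begin{theorem}\label{thm:subcube}
Suppose that none of $g_1,\dots,g_n$ is a parity, and let $H\subseteq\F_2^{m_1}\times\dots\times\F_2^{m_n}$ be an affine subspace of codimension $d$. There is a partial assignment $\rho:J\to\F_2$ with $\sum_{i\in J}c_{g_i}(\rho(i))\le1000\,d$ such that every $z\in\F_2^n$ extending $\rho$ equals $(g_1(y_1),\dots,g_n(y_n))$ for some $y\in H$.
\end{theorem}

\subsection{Applications}

The first application is that parity kill number is supermultiplicative in itself, up to a constant. So a composition of two dispersers with linear kill number again has linear kill number. We also obtain a depth bound.

\begin{corollary}\label{cor:super}
If $g$ is not a parity, then $\pCmin[f\circ g]\ge\frac1{1000}\pCmin[f]\cdot\pCmin[g]$. Moreover, $\PDT[f\circ g]\ge\frac1{1000}\Cmin[f']\cdot\pCmin[g]$ for every restriction $f'$ of $f$ to a subcube.
\end{corollary}

The depth bound should be compared with the lifting theorems for parity decision trees. Chattopadhyay, Mande, Sanyal and Sherif~\cite{CMSS23} proved that $\PDT[f\circ g]\ge s\cdot\DT[f]$, where $\DT$ is ordinary decision tree depth, whenever $g$ is \emph{$s$-stifled}. This means that $g$ can be forced to either value while any $s$ chosen variables stay free. Beame and Koroth~\cite{BK23} independently treated the indexing gadget. Alekseev, Filmus and Smal~\cite{AFS24} classified the gadgets that admit polynomial lifting. Randomized versions are due to Podolskii and Shekhovtsov~\cite{PS25} and to Byramji and Impagliazzo~\cite{BI25}; the latter obtain tight dependence on the gadget for indexing, inner product and disjointness.

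These results use a larger measure of $f$ than ours and concern worst-case depth or size, so they are incomparable with Corollary~\ref{cor:super}. What is new here is that \emph{every} gadget contributes its full parity kill number. For example, a random gadget on $m$ bits is only $O(\log m)$-stifled, whereas we obtain a factor of order $m$.

\begin{corollary}\label{cor:random}
A $1-o(1)$ fraction of the functions $g:\F_2^m\to\F_2$ satisfy $\pCmin[f\circ g]=\Theta(m\cdot\Cmin[f])$ simultaneously for all $f$. For each fixed $k$ they also satisfy $\pCmin[g^{\circ k}]=\Theta(m^k)$.
\end{corollary}

For these $g$, the earlier composition theorems give a lower bound of order at most $m^{k-1}\log m$ on $\pCmin[g^{\circ k}]$.

Theorem~\ref{thm:main} also says more than the product bound when the two values of $g$ have different costs. Let $\Cert[f,\zero]$ be the least size of a certificate for $f$ that assigns only zeros.

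\begin{corollary}\label{cor:and}
If $f:\F_2^n\to\F_2$ and $m\ge\max\{n,2\}$, then $\pCmin[f\circ\AND_m]=\Theta(\Cert[f,\zero])$.
\end{corollary}

\subsection{Organization}

Section~\ref{sec:prelims} sets up notation and introduces weighted degree. Section~\ref{sec:proof} proves Theorem~\ref{thm:subcube} and is the core of the paper. Theorems~\ref{thm:main} and~\ref{thm:power} and Corollary~\ref{cor:super} are deduced in Section~\ref{sec:consequences}. Section~\ref{sec:specific} treats random gadgets and $\AND$, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Colorings and parity certificates}

All vector spaces are finite and over $\F_2$, and affine subspaces are nonempty. A \emph{coloring} of $V$ is a map $V\to\F_2$, and its two fibers are the \emph{color classes}. A set is \emph{monochromatic} if it lies in one class. Sums of sets are sumsets, and the empty sum is $\{0\}$. For a family of subspaces $V_i$ we abbreviate $V_I:=\sum_{i\in I}V_i$.

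\begin{fact}\label{fact:two}
If $g$ is not a parity, then $\max\{c_g(0),c_g(1)\}\ge2$.
\end{fact}
\begin{proof}
Otherwise $g$ is $0$ on one hyperplane and $1$ on another. Disjoint hyperplanes are complementary, so $g$ is a parity.
\end{proof}

\begin{fact}\label{fact:onto}
Let $L$ be a linear map on the domain of $g$, of rank less than $c_g(1-b)$. Then $L(g^{-1}(b))$ is the whole image of $L$.
\end{fact}
\begin{proof}
Each nonempty fiber of $L$ has codimension less than $c_g(1-b)$, so it contains a point where $g=b$.
\end{proof}

\subsection{Weightings}

\begin{definition}[Weighting]
A \emph{weighting} of $V$ is a map $\nu:V\setminus\{0\}\to\mathbb{Z}_{\ge0}$ such that each \emph{level space} $\nu^{\ge t}:=\{0\}\cup\{v\ne0:\nu(v)\ge t\}$ is a linear subspace. A basis is \emph{adapted} to $\nu$ if every level space is spanned by a subset of it. For a set $B$ of nonzero vectors, $\nu(B):=\sum_{v\in B}\nu(v)$.
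\end{definition}

In an adapted basis, $\nu(v)$ is the least weight of a basis vector in the expansion of $v$. Restricting a weighting to a subspace gives a weighting. So does applying a nondecreasing function to its values, and this second operation keeps adapted bases adapted. We need the following standard fact about pairs of flags.

\begin{fact}\label{fact:common}
Any two weightings $\mu,\eta$ of $V$ have a common adapted basis.
\end{fact}
\begin{proof}
For each $s$, the images of the spaces $\mu^{\ge s}\cap\eta^{\ge t}$, $t\ge0$, form a chain in $\mu^{\ge s}/\mu^{\ge s+1}$. Take a basis of this quotient that contains a basis of each member of the chain. Lift each of its vectors to a representative of largest $\eta$-weight. Together, the lifts form a basis adapted to $\mu$. The number of them in $\eta^{\ge t}$ is
\[
\sum_{s\ge0}\Big(\dim(\mu^{\ge s}\cap\eta^{\ge t})-\dim(\mu^{\ge s+1}\cap\eta^{\ge t})\Big)=\dim\eta^{\ge t},
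\]
so the basis is adapted to $\eta$ too.
\end{proof}

\subsection{Weighted degree}

For $P:V\to\F_2$ and $v\in V$, let $D_vP(x):=P(x+v)+P(x)$. These operators commute and satisfy $D_vD_v=0$. For a set $B$ of vectors put $D_B:=\prod_{v\in B}D_v$.

Let $E$ be a linearly independent set. For $x=\sum_{e\in E}x_ee$ and $B\subseteq E$, write $x^B:=\prod_{e\in B}x_e$. Translation by $x$ is the operator $\prod_{e\in E}(1+x_eD_e)$, and expanding it gives Taylor's formula
\begin{equation}\label{eq:taylor}
P(a+x)=\sum_{B\subseteq E}x^B\,D_BP(a).
\end{equation}

\begin{definition}[Weighted degree]
For a weighting $\nu$ of $V$ and nonzero $P:V\to\F_2$, let
\[
\deg_\nu P:=\max\{\nu(B):B\subseteq V\setminus\{0\},\ D_BP\ne0\}.
\]
The zero function has degree $-\infty$.
\end{definition}

Directly from the definition, weighted degree is invariant under translation, and
\begin{equation}\label{eq:degree}
\deg_\nu(P+P')\le\max\{\deg_\nu P,\deg_\nu P'\},\qquad \deg_\nu(D_BP)\le\deg_\nu P-\nu(B).
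\end{equation}

\begin{fact}\label{fact:monomial}
Let $E$ be a basis adapted to $\nu$, and let $P\ne0$. Then $\deg_\nu P$ is the largest weight $\nu(B)$ of a monomial $x^B$ in the multilinear expansion of $P$ with respect to $E$.
\end{fact}
\begin{proof}
If $x^B$ occurs, then $D_BP(0)\ne0$ by~\eqref{eq:taylor}, so $\deg_\nu P\ge\nu(B)$. For the converse, let $v\ne0$. Every monomial of $D_vx^B$ arises from $x^B$ by deleting at least one variable $x_e$ with $v_e=1$, and such an $e$ has $\nu(e)\ge\nu(v)$. So $D_v$ lowers the largest weight of a monomial by at least $\nu(v)$. Hence $D_CP=0$ whenever $\nu(C)$ exceeds the largest weight of a monomial of $P$.
\end{proof}

\section{Optimality of the trivial certificate}\label{sec:proof}

This section is devoted to the following theorem.

\begin{restated}{Theorem}{thm:subcube}
Suppose that none of $g_1,\dots,g_n$ is a parity, and let $H$ be an affine subspace of codimension $d$. There is a partial assignment $\rho:J\to\F_2$ with $\sum_{i\in J}c_{g_i}(\rho(i))\le1000\,d$ such that every $z\in\F_2^n$ extending $\rho$ equals $(g_1(y_1),\dots,g_n(y_n))$ for some $y\in H$.
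\end{restated}

As in~\cite{OSTWZ14}, we eliminate blocks and pay for them with a drop in codimension. The arguments of~\cite{OSTWZ14,IW23} eliminate one block at a time. But a coloring of an $r$-dimensional space need not have a monochromatic affine subspace of dimension more than $O(\log r)$, and this limits what one block can save. We eliminate many blocks at once. The next proposition says that a well-chosen batch saves a constant fraction of its total dimension.

\begin{proposition}\label{prop:sumset}
Let $n\ge1$, and let $V_1,\dots,V_n$ be subspaces of $W$ of dimensions $r_1,\dots,r_n\ge2$, each with its own coloring. Write $r(I):=\sum_{i\in I}r_i$, and suppose $r([n])\ge240\dim W$. Then there are a nonempty $I\subseteq[n]$ and color classes $A_i\subseteq V_i$ for $i\in I$ such that $\sum_{i\in I}A_i$ contains an affine subspace of dimension at least $r(I)/500$.
\end{proposition}

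This resembles a Bogolyubov theorem, but the sumset of $\ell$ color classes may have density as low as $\alpha=2^{-\ell}$ in its span. The best known Bogolyubov theorems with a bounded number of summands lose $O(\log^2(1/\alpha))$ dimensions~\cite{HKL26,PRS26}. That loss exceeds the whole dimension when $\ell$ is much larger than the $r_i$. Our proof is algebraic and does not use these results.

\begin{proof}[Proof of Theorem~\ref{thm:subcube} assuming Proposition~\ref{prop:sumset}]
Write $c_i:=c_{g_i}$ and $s_i:=\max\{c_i(0),c_i(1)\}$. By Fact~\ref{fact:two}, $s_i\ge2$. The \emph{cost} of $\rho:J\to\F_2$ is $\sum_{i\in J}c_i(\rho(i))$. We can write $H=\{y:\sum_iL_iy_i=h\}$ for linear maps $L_i$ into a space $W$ of dimension $d$. So it is enough to prove the following claim.

\medskip\noindent\emph{Claim. Let $L_i:\F_2^{m_i}\to W$ be linear maps with images $U_i$, and let $h\in U_{[n]}$. There is a partial assignment $\rho$ of cost at most $1000\dim W$ such that $h\in\sum_iL_i(g_i^{-1}(z_i))$ for every $z$ extending $\rho$.}\medskip

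We use induction on $n$, the case $n=0$ being trivial. Fix $y^*$ with $\sum_iL_iy_i^*=h$. Suppose we can find a nonempty $I\subseteq[n]$, bits $(b_i)_{i\in I}$, a subspace $W'\subseteq W$ and a vector $x\in W$ such that
\begin{enumerate}
\itemsep0pt
\item[(a)] $x+W'\subseteq\sum_{i\in I}L_i(g_i^{-1}(b_i))$,
\item[(b)] $h+x\in W'+U_{[n]\setminus I}$,
\item[(c)] $\sum_{i\in I}c_i(b_i)\le1000\dim W'$.
\end{enumerate}
By (b), the inductive hypothesis applies to the blocks outside $I$, the space $W/W'$, and the image of $h+x$ in that space. Let $\rho$ be the resulting partial assignment together with the bits $b_i$. By (c), its cost is at most $1000\dim W$. If $z$ extends $\rho$, then $h\in x+W'+\sum_{j\notin I}L_j(g_j^{-1}(z_j))$, and (a) gives the Claim.

Call block $i$ \emph{heavy} if $\dim U_i\ge s_i$, and let $M$ be the set of heavy blocks. There are three cases.

\paragraph{Case 1: $c_i(b)\le\dim U_i<c_i(1-b)$ for some $i$ and $b$.}
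Take $I=\{i\}$, $b_i=b$, $W'=U_i$ and $x=0$. Condition (a) is Fact~\ref{fact:onto}, and (b) and (c) are immediate.

\paragraph{Case 2: $\sum_{i\in M}s_i>482\dim W$.}
We first set aside some blocks in order to secure (b). Start with $R=\emptyset$. While some $j\in M\setminus R$ satisfies $\dim(U_R+U_j)\ge\dim U_R+s_j/2$, add $j$ to $R$. At the end, $\sum_{j\in R}s_j\le2\dim W$.

For $j\in M\setminus R$ put $V_j:=U_j\cap U_R$. Since $j$ is heavy and was not added, $r_j:=\dim V_j>s_j/2\ge1$. It follows that $r_j\ge2$ and $r(M\setminus R)>240\dim W$. Choose a linear map $\sigma_j:V_j\to\F_2^{m_j}$ with $L_j\sigma_jv=v$ for all $v\in V_j$, and give $v$ the color $g_j(y_j^*+\sigma_jv)$.

Proposition~\ref{prop:sumset} yields a nonempty $I\subseteq M\setminus R$, classes $A_i$ of colors $b_i$, and an affine subspace $x'+W'\subseteq\sum_{i\in I}A_i$ with
\[
\dim W'\ \ge\ \frac{r(I)}{500}\ \ge\ \frac1{1000}\sum_{i\in I}s_i.
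\]
This gives (c). Let $x:=x'+\sum_{i\in I}L_iy_i^*$. Then (a) holds because $L_iy_i^*+A_i\subseteq L_i(g_i^{-1}(b_i))$. Finally, $x'\in U_R$ and $R$ is disjoint from $I$. So $h+x=x'+\sum_{j\notin I}L_jy_j^*$ lies in $U_{[n]\setminus I}$, which gives (b).

\paragraph{Case 3: neither of the above.}
Define $\rho$ on $M$ by $\rho(i):=g_i(y_i^*)$. Its cost is at most $482\dim W$. Each $j\notin M$ has $\dim U_j<\min\{c_j(0),c_j(1)\}$, because Case~1 does not apply. By Fact~\ref{fact:onto}, $L_jy_j^*\in L_j(g_j^{-1}(b))$ for both values of $b$. The Claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sumset}}

If some $V_i$ contains a monochromatic affine subspace of dimension at least $r_i/500$, we take $I=\{i\}$. So we assume throughout this subsection that
\begin{equation}\label{eq:nomono}
\text{every monochromatic affine subspace of $V_i$ has dimension less than $r_i/500$.}
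\end{equation}
Two of the points of $V_i$ share a color, and they form a line. Hence $r_i>500$.

The proof uses a dichotomy. If a color class of $V_i$ supports a nonzero function of low degree, then block $i$ helps to build a low-degree function supported on the sumset (Lemma~\ref{lem:build}). If neither class does, then block $i$ can be used to differentiate that function, and so to make it invariant under many translations (Lemma~\ref{lem:clean}). We need a notion of degree under which a few blocks of the first kind leave most other blocks in the second kind. A game among the blocks provides it (Lemma~\ref{lem:game}).

Several ingredients have precedents. The least degree of a nonzero function with monochromatic support is the \emph{algebraic immunity} of cryptography~\cite{CM03,MPC04}, and a related notion of immunity appears in proof complexity~\cite{AR01}. Lemma~\ref{lem:clean} extracts a top coefficient in the manner of the Combinatorial Nullstellensatz~\cite{Alo99}. In Lemma~\ref{lem:game}, the idea of playing an independent copy of a random committee against that committee comes from the work on stable lotteries in social choice~\cite{CJMW20,JMW20}. Here the voters are replaced by the dimensions of $W$.

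\begin{definition}
A \emph{local weighting} of block $i$ is a weighting $\mu$ of $V_i$ with values in $\{0,\dots,r_i\}$. Let $\AI_i(\mu)$ be the least value of $\deg_\mu P$ over nonzero $P:V_i\to\F_2$ with monochromatic support. We call $\mu$ \emph{immune} if $\AI_i(\mu)>r_i$, and \emph{vulnerable} otherwise. We call $\mu$ an \emph{offer} if $\AI_i(\mu)\le2r_i$.

For a weighting $\nu$ of $W$, the \emph{view} of block $i$ is the local weighting $\nu|_i$ given by $v\mapsto\min\{\nu(v),r_i\}$. Given $S\subseteq[n]$ and offers $(\mu_i)_{i\in S}$, let $\nu_S$ be the weighting of $W$ with level spaces
\[
\nu_S^{\ge t}:=\sum_{i\in S}\mu_i^{\ge t}\qquad(t\ge1).
\]
\end{definition}

Each block has finitely many offers, and the zero weighting is one of them.

\subsubsection{Building and differentiating a function on the sumset}

\begin{lemma}\label{lem:build}
Let $(\mu_i)_{i\in S}$ be offers. There are color classes $A_i\subseteq V_i$ for $i\in S$ and a nonzero $Q:W\to\F_2$ such that $\supp(Q)\subseteq\sum_{i\in S}A_i$ and $\deg_{\nu_S}Q\le2r(S)$.
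\end{lemma}
\begin{proof}
Write $\nu=\nu_S$. For $i\in S$, choose a nonzero $P_i$ supported in a color class $A_i$, with $\deg_{\mu_i}P_i\le2r_i$. Choose $a_i\in\supp(P_i)$, and let $a:=\sum_{i\in S}a_i$.

Working down from the top level to $t=1$, extend a basis of $\nu^{\ge t+1}$ to a basis of $\nu^{\ge t}$ using vectors from the spaces $\mu_i^{\ge t}$. Let $E_i$ be the set of vectors taken from block $i$ in this process, so that $\nu(e)\le\mu_i(e)$ for $e\in E_i$. Complete to a basis of $W$ with a set $E_0$, whose vectors have weight $0$. This basis is adapted to $\nu$. In its coordinates, define
\[
Q(a+x):=\prod_{e\in E_0}(1+x_e)\cdot\prod_{i\in S}P_i\Big(a_i+\sum_{e\in E_i}x_ee\Big).
\]
Then $Q(a)=1$. If $Q(a+x)=1$, then $a+x$ is the sum of the arguments of the $P_i$, so it lies in $\sum_{i\in S}A_i$.

By~\eqref{eq:taylor}, a monomial $x^B$ occurs in the factor for block $i$ only if $D_BP_i\ne0$. In that case $\nu(B)\le\mu_i(B)\le2r_i$. So every monomial of the product has weight at most $2r(S)$, and Fact~\ref{fact:monomial} gives the degree bound.
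\end{proof}

\begin{lemma}\label{lem:clean}
Let $\nu$ be a weighting of $W$ such that $\nu|_j$ is immune. Let $A$ be either color class of $V_j$, and let $Q:W\to\F_2$ be nonzero. There is a set $A'\subseteq A$ such that $Q'(x):=\sum_{y\in A'}Q(x+y)$ is a nonzero function and at least one of the following holds:
\begin{enumerate}
\itemsep0pt
\item[(i)] $Q'$ is invariant under translation by $V_j$;
\item[(ii)] $\deg_\nu Q'\le\deg_\nu Q-r_j/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu:=\nu|_j$, and let $E$ be a basis of $V_j$ adapted to $\mu$. Call $C\subseteq E$ \emph{small} if $\mu(C)\le r_j$, and \emph{large} otherwise.

The monomials $y^C$ with $C$ small are linearly independent as functions on $A$. Indeed, a nontrivial combination vanishing on $A$ would be a nonzero function supported in the other class, of $\mu$-degree at most $r_j$, contrary to immunity. By duality, for each small $B$ there is a set $A'\subseteq A$ such that $\sum_{y\in A'}y^C$ equals $1$ for $C=B$ and equals $0$ for all other small $C$. By~\eqref{eq:taylor}, the corresponding function is
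\begin{equation}\label{eq:extract}
Q'=D_BQ+\sum_{C\in\mathcal C}D_CQ
\end{equation}
for some family $\mathcal C$ of large sets. It remains to choose $B$.

Among the sets $B^*\subseteq E$ with $D_{B^*}Q\ne0$, take one of largest $\mu$-weight, and subject to that, of largest size. Such sets exist, since $D_\emptyset Q=Q$.

Suppose $B^*$ is small, and take $B=B^*$. Every $C\in\mathcal C$ has $\mu(C)>\mu(B^*)$, so $D_CQ=0$ and $Q'=D_{B^*}Q\ne0$. We have $D_eQ'=0$ for $e\in B^*$ because $D_eD_e=0$, and for $e\in E\setminus B^*$ by the choice of $B^*$. This is (i).

Now suppose $B^*$ is large. Choose $B\subseteq B^*$ with $r_j/2<\mu(B)\le r_j$. This is possible because each vector weighs at most $r_j$: take a single vector of weight above $r_j/2$ if there is one, and otherwise add vectors until the total first exceeds $r_j/2$. Since $\nu\ge\mu$ on $V_j$, every set in~\eqref{eq:extract} has $\nu$-weight above $r_j/2$. So (ii) follows from~\eqref{eq:degree}.

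To see that $Q'\ne0$, apply $D_{B^*\setminus B}$ to~\eqref{eq:extract}. If $C\in\mathcal C$ meets $B^*\setminus B$, its term vanishes because a derivative is repeated. If not, its term vanishes because $\mu(C)+\mu(B^*\setminus B)>\mu(B^*)$. What remains is $D_{B^*}Q$, which is nonzero.
\end{proof}

\subsubsection{Choosing the weights}

For local weightings $\mu,\eta$ of the same block, let $\gain(\mu,\eta)$ be the largest dimension of a subspace $K$ such that $\mu(v)>\eta(v)$ for all nonzero $v\in K$. The next two lemmas show that the total gain is limited, and that a block with a vulnerable view can make an offer of large gain.

\begin{lemma}\label{lem:total}
For any offers $(\mu_i)_{i\in S}$, we have $\sum_{j\in S}\gain\big(\mu_j,\,\nu_{S\setminus\{j\}}|_j\big)\le\dim W$.
\end{lemma}
\begin{proof}
Let $K_j\subseteq V_j$ attain the $j$-th gain. Since $\mu_j\le r_j$, the truncation in the view has no effect on $K_j$. That is, $\mu_j(v)>\nu_{S\setminus\{j\}}(v)$ for all nonzero $v\in K_j$. We show that the sum of the $K_j$ is direct.

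Suppose $\sum_{i\in S}v_i=0$ with $v_i\in K_i$ not all zero. Among the indices with $v_j\ne0$, choose $j$ to minimize $t:=\mu_j(v_j)$, and note that $t\ge1$. Then $v_i\in\mu_i^{\ge t}$ for every $i$. So $v_j=\sum_{i\ne j}v_i$ has $\nu_{S\setminus\{j\}}(v_j)\ge t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:raise}
For a local weighting $\mu$ of block $j$, put $\mu^+:=\min\{\mu+1,r_j\}$. If $\mu$ is vulnerable, then $\mu^+$ is an offer, and every local weighting $\eta$ of block $j$ satisfies
\[
\gain(\mu^+,\eta)+\gain(\eta^+,\mu)\ \ge\ \tfrac23\,r_j.
\]
\end{lemma}
\begin{proof}
Let $P\ne0$ have monochromatic support and $\deg_\mu P\le r_j$. A monomial has at most $r_j$ variables, so Fact~\ref{fact:monomial} gives $\deg_{\mu^+}P\le2r_j$. Thus $\mu^+$ is an offer.

Next we bound the top level space $K:=\mu^{\ge r_j}$. Two distinct nonzero vectors of $K$ have total weight $2r_j>\deg_\mu P$. Hence $D_uD_vP=0$ for all $u,v\in K$, which means that $P$ is affine on each coset of $K$. On a coset that meets $\supp(P)$, it equals $1$ on an affine subspace of dimension at least $\dim K-1$. That subspace is monochromatic. By~\eqref{eq:nomono}, $\dim K<r_j/500+1\le r_j/3$.

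By Fact~\ref{fact:common}, there is a basis $E$ adapted to both $\mu$ and $\eta$, and therefore also to $\mu^+$ and $\eta^+$. Put
\[
E_1:=\{e\in E:\mu^+(e)>\eta(e)\},\qquad E_2:=\{e\in E:\eta^+(e)>\mu(e)\}.
\]
The weight of a vector is the least weight in its expansion, so $\mu^+>\eta$ on all nonzero vectors in the span of $E_1$. Thus $\gain(\mu^+,\eta)\ge|E_1|$, and likewise $\gain(\eta^+,\mu)\ge|E_2|$.

Finally, let $e\in E$ have $\mu(e)<r_j$. If $\eta(e)\le\mu(e)$ then $e\in E_1$, and otherwise $e\in E_2$. So $|E_1|+|E_2|\ge r_j-\dim K\ge\frac23r_j$.
\end{proof}

\begin{lemma}\label{lem:game}
There are $S\subseteq[n]$ and offers $(\mu_i)_{i\in S}$ such that the set $F:=\{j\notin S:\nu_S|_j\text{ is vulnerable}\}$ satisfies
\[
5r(S)+r(F)\ \le\ \tfrac14\,r([n])+60\dim W.
\]
\end{lemma}
\begin{proof}
Let $S$ be a random set that contains each index independently with probability $1/20$. Consider the $n$-player game in which player $j$ chooses an offer $\mu_j$ for block $j$, without seeing $S$, and receives the payoff
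\[
\E_S\Big[\gain\big(\mu_j,\,\nu_{S\setminus\{j\}}|_j\big)\Big].
\]
By Nash's theorem~\cite{Nas51}, every finite game has an equilibrium in independent mixed strategies. Fix one, draw the offers from it independently of $S$, and let $u_j$ be the expected payoff of player $j$. The event $j\in S$ is independent of the offers and of $S\setminus\{j\}$. Taking expectations in Lemma~\ref{lem:total} therefore gives
\begin{equation}\label{eq:upper}
\frac1{20}\sum_{j=1}^nu_j\le\dim W.
\end{equation}

Let $\mathcal D_j$ be the distribution of the view $\nu_{S\setminus\{j\}}|_j$. It does not depend on the strategy of player $j$. Let $\pi_j$ be the probability that this view is vulnerable. We claim that
\begin{equation}\label{eq:lower}
u_j\ge\pi_jr_j/3.
\end{equation}
This is clear if $\pi_j=0$. Otherwise, let $\mu$ and $\eta$ be independent samples from $\mathcal D_j$, each conditioned on being vulnerable. By Lemma~\ref{lem:raise}, playing $\mu^+$ is a legal mixed strategy for player $j$. Gains are nonnegative, so its expected payoff is at least
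\[
\pi_j\,\E\big[\gain(\mu^+,\eta)\big]=\frac{\pi_j}2\,\E\big[\gain(\mu^+,\eta)+\gain(\eta^+,\mu)\big]\ge\frac{\pi_jr_j}3.
\]
The equality holds because $\mu$ and $\eta$ are exchangeable, and the inequality is Lemma~\ref{lem:raise}. No deviation does better than the equilibrium, so~\eqref{eq:lower} follows.

If $j\notin S$, then $\nu_S=\nu_{S\setminus\{j\}}$. Hence $\Pr[j\in F]\le\pi_j$. By~\eqref{eq:upper} and~\eqref{eq:lower},
\[
\E[r(F)]\le\sum_j\pi_jr_j\le60\dim W.
\]
Also $\E[5r(S)]=\frac14r([n])$. Some outcome therefore satisfies the stated bound.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:sumset}]
Pass to an inclusion-minimal nonempty set of indices $I$ with $r(I)\ge240\dim V_I$. Rename it $[n]$, and replace $W$ by $V_{[n]}$. The hypothesis still holds, and now
\begin{equation}\label{eq:minimal}
\dim V_T>r(T)/240\qquad\text{for every nonempty }T\subsetneq[n].
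\end{equation}

Take $S$, the offers and $F$ from Lemma~\ref{lem:game}, and write $\nu=\nu_S$. Since $60\dim W\le r([n])/4$, we have $5r(S)+r(F)\le r([n])/2$. Lemma~\ref{lem:build} gives classes $(A_i)_{i\in S}$ and a nonzero function $Q$, supported in their sum, with $\deg_\nu Q\le2r(S)$. For each $j\notin S$, let $A_j$ be any nonempty color class of $V_j$.

Go through the indices $j\notin S\cup F$ one at a time. For each, replace $Q$ by the function $Q'$ that Lemma~\ref{lem:clean} provides for $A=A_j$. The new function is nonzero, and it is a sum of translates of the old one by elements of $A_j$. So its support lies in $\supp(Q)+A_j$, its degree is no larger, and it keeps every translation invariance of $Q$.

Let $T$ be the set of indices at which outcome (i) occurred, and let $N$ be the set of the other indices processed. The final function has nonnegative degree, so $r(N)/2\le2r(S)$. Hence
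\[
r(T)=r([n])-r(S)-r(N)-r(F)\ \ge\ r([n])-5r(S)-r(F)\ \ge\ \tfrac12\,r([n]).
\]
The final function is nonzero, invariant under $V_T$, and supported in $\sum_{i\notin F}A_i$. That sumset therefore contains a coset of $V_T$, and so does $\sum_{i\in[n]}A_i$.

If $T=[n]$, delete one index $i$ from $T$. The bound $r(T)\ge r([n])/2$ survives, because $r_i\le\dim W\le r([n])/240$. Now~\eqref{eq:minimal} gives $\dim V_T>r([n])/480$, as required.
\end{proof}

\section{Consequences of Theorem~\ref{thm:subcube}}\label{sec:consequences}

The composition theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is witnessed by the trivial certificate. For the lower bound, let $f(g_1,\dots,g_n)$ be identically $b$ on an affine subspace $H$ of codimension $d$, and take $\rho$ from Theorem~\ref{thm:subcube}. Every $z$ extending $\rho$ is the image of a point of $H$, so $f(z)=b$. Thus $\rho$ is a certificate for $f$, and $\Triv[f;g_1,\dots,g_n]\le1000\,d$.
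\end{proof}

For powers, we apply it once, with the bottom layer of $f^{\circ k}$ as the gadget. This is why the constant does not compound as $k$ grows.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $f^{\circ0}$ be the identity on one bit, and charge $c_f(a)$ for setting a variable to $a$. We claim that $t_k(b)$ is the least cost of a partial assignment forcing $f^{\circ(k-1)}$ to equal $b$. This is clear for $k=1$.

For the inductive step, consider a partial assignment to the variables of $f^{\circ k}=f\circ f^{\circ(k-1)}$. It forces some of the $n$ copies of $f^{\circ(k-1)}$, and the remaining copies can take both values independently. So it forces $f^{\circ k}$ to equal $b$ exactly when the forced values form a partial assignment that forces $f$ to equal $b$. Minimizing the cost gives the recurrence~\eqref{eq:rec}, and the claim follows.

Thus $t_k=\Triv[f^{\circ(k-1)};f,\dots,f]$. Theorem~\ref{thm:main}, applied to $f^{\circ k}=f^{\circ(k-1)}\circ f$, gives the two-sided bound. The last assertion follows from $t_1=\pCmin[f]$ and $t_{k+1}\ge\Cmin[f]\cdot t_k$.
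\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
The first bound follows from Theorem~\ref{thm:main} and $\Cmin[f]\ge\pCmin[f]$. For the second, $g$ is nonconstant, so $f'\circ g$ is a restriction of $f\circ g$. Hence $\PDT[f\circ g]\ge\PDT[f'\circ g]\ge\pCmin[f'\circ g]$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\section{Bounds for specific gadgets}\label{sec:specific}

\subsection{Random gadgets}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $\ell:=\lceil2\log_2m\rceil$. There are at most $2^{m(\ell+1)}$ affine subspaces of dimension $\ell$ in $\F_2^m$. A uniformly random $g$ is constant on a given one with probability $2^{1-2^\ell}$. By a union bound, with probability $1-o(1)$,
\[
m-\ell<\pCmin[g]\le\Cmin[g]\le m.
\]
For large $m$, such a $g$ is not a parity, and both $c_g(0)$ and $c_g(1)$ lie between $m-\ell$ and $m$. Theorems~\ref{thm:main} and~\ref{thm:power} give the two statements.
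\end{proof}

\begin{remark}\label{rem:two}
Take $g$ as in this proof and $f(z_1,z_2)=z_1+z_2$. Then $\Triv[f;g,g]\ge2(m-\ell)$. But the $m$ constraints $y_1=y_2$ make $f\circ g$ vanish. So parities across blocks can save a factor of $2-o(1)$.
\end{remark}

\subsection{The $\AND$ gadget}

\begin{proof}[Proof of Corollary~\ref{cor:and}]
For $m\ge2$, the function $g=\AND_m$ is not a parity, and it has $c_g(0)=1$ and $c_g(1)=m$. The cheapest certificate for $f$ that assigns only zeros costs $\Cert[f,\zero]\le n\le m$. Any other certificate costs at least $m$. So $\Triv[f;g,\dots,g]=\Cert[f,\zero]$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Future directions}\label{sec:future}

The natural next question is whether $\PDT[f\circ g]\ge\Omega(\DT[f]\cdot\pCmin[g])$ for all $f$ and all $g$ with $\pCmin[g]\ge2$. We do not prove this. Our argument chooses the values of the blocks that it fixes, and Lemma~\ref{lem:build} depends on that freedom. A simulation of a decision tree must instead accept the values it is given. For the same reason, we do not sharpen the bound of~\cite{OSTWZ14} on parity certificates at a prescribed input. A first step would be a version of Proposition~\ref{prop:sumset} in which the sets $A_i$ are specified in advance and have density at least $1/2$.

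It would also be good to know the best constant in Theorem~\ref{thm:main}, which lies between $2$ and $1000$.

\begin{thebibliography}{OSTWZ14}

\bibitem[AFS24]{AFS24}
Yaroslav Alekseev, Yuval Filmus, and Alexander Smal.
\newblock Lifting dichotomies.
\newblock In {\em Computational Complexity Conference (CCC)}, 2024.

\bibitem[Alo99]{Alo99}
Noga Alon.
\newblock Combinatorial {N}ullstellensatz.
\newblock {\em Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem[AR01]{AR01}
Michael Alekhnovich and Alexander Razborov.
\newblock Lower bounds for polynomial calculus: non-binomial case.
\newblock In {\em Foundations of Computer Science (FOCS)}, 2001.

\bibitem[BI25]{BI25}
Farzan Byramji and Russell Impagliazzo.
\newblock Lifting to randomized parity decision trees.
\newblock In {\em APPROX/RANDOM}, 2025. ECCC TR24-202.

\bibitem[BK23]{BK23}
Paul Beame and Sajin Koroth.
\newblock On disperser/lifting properties of the index and inner-product functions.
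\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, 2023.

\bibitem[BSK12]{BK12}
Eli Ben-Sasson and Swastik Kopparty.
\newblock Affine dispersers from subspace polynomials.
\newblock {\em SIAM Journal on Computing}, 41(4):880--914, 2012.

\bibitem[CJMW20]{CJMW20}
Yu Cheng, Zhihao Jiang, Kamesh Munagala, and Kangning Wang.
\newblock Group fairness in committee selection.
\newblock {\em ACM Transactions on Economics and Computation}, 2020. arXiv:1905.04438.

\bibitem[CM03]{CM03}
Nicolas Courtois and Willi Meier.
\newblock Algebraic attacks on stream ciphers with linear feedback.
\newblock In {\em EUROCRYPT}, 2003.

\bibitem[CMS20]{CMS20}
Arkadev Chattopadhyay, Nikhil Mande, and Suhail Sherif.
\newblock The log-approximate-rank conjecture is false.
\newblock {\em Journal of the ACM}, 67(4), 2020.

\bibitem[CMSS23]{CMSS23}
Arkadev Chattopadhyay, Nikhil Mande, Swagato Sanyal, and Suhail Sherif.
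\newblock Lifting to parity decision trees via stifling.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, 2023. arXiv:2211.17214.

\bibitem[HHL18]{HHL18}
Hamed Hatami, Kaave Hosseini, and Shachar Lovett.
\newblock Structure of protocols for {XOR} functions.
\newblock {\em SIAM Journal on Computing}, 47(1):208--217, 2018.

\bibitem[HKL26]{HKL26}
Kaave Hosseini, Zander Kelley, and Shachar Lovett.
\newblock Improvements and barriers on the {B}ogolyubov--{R}uzsa theorem.
\newblock arXiv:2612.03344, 2026.

\bibitem[IW23]{IW23}
Siddharth Iyer and Michael Whitmeyer.
\newblock Searching for regularity in bounded functions.
\newblock In {\em ICALP}, 2023. arXiv:2207.13312.

\bibitem[JMW20]{JMW20}
Zhihao Jiang, Kamesh Munagala, and Kangning Wang.
\newblock Approximately stable committee selection.
\newblock In {\em Symposium on Theory of Computing (STOC)}, 2020. arXiv:1910.14008.

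\bibitem[MO09]{MO09}
Ashley Montanaro and Tobias Osborne.
\newblock On the communication complexity of {XOR} functions.
\newblock arXiv:0909.3392, 2009.

\bibitem[MPC04]{MPC04}
Willi Meier, Enes Pasalic, and Claude Carlet.
\newblock Algebraic attacks and decomposition of {B}oolean functions.
\newblock In {\em EUROCRYPT}, 2004.

\bibitem[Nas51]{Nas51}
John Nash.
\newblock Non-cooperative games.
\newblock {\em Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem[OSTWZ14]{OSTWZ14}
Ryan O'Donnell, Xiaorui Sun, Li-Yang Tan, John Wright, and Yu Zhao.
\newblock A composition theorem for parity kill number.
\newblock In {\em Conference on Computational Complexity (CCC)}, pages 144--154, 2014. arXiv:1312.2143.

\bibitem[PRS26]{PRS26}
Joanna Polcyn, Christian Reiher, and Tomasz Schoen.
\newblock The last {S}choen theorem.
\newblock arXiv:2612.02101, 2026.

\bibitem[PS25]{PS25}
Vladimir Podolskii and Alexander Shekhovtsov.
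\newblock Randomized lifting to semi-structured communication complexity via linear diversity.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, 2025.

\bibitem[TWXZ13]{TWXZ13}
Hing~Yin Tsang, Chung~Hoi Wong, Ning Xie, and Shengyu Zhang.
\newblock Fourier sparsity, spectral norm, and the log-rank conjecture.
\newblock In {\em Foundations of Computer Science (FOCS)}, pages 658--667, 2013.

\bibitem[Zha26]{Zha26}
Shengyu Zhang.
\newblock Parity decision trees of depth $O(4^d\log\|\widehat f\|_1)$ for {B}oolean functions $f$ of $\F_2$-degree $d$.
\newblock arXiv:2611.03452, 2026.

\bibitem[ZS10]{ZS10}
Zhiqiang Zhang and Yaoyun Shi.
\newblock On the parity complexity measures of {B}oolean functions.
\newblock {\em Theoretical Computer Science}, 411:2612--2618, 2010.

\end{thebibliography}

\end{document}
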